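\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem*{icorollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\E{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Oc{\mathcal{O}}
\def\Rc{\mathcal{R}}
\def\g{\mathfrak{g}}
\def\e{\epsilon}
\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}
\def\Fil{\mathrm{Fil}}
\def\Be{\mathrm{B}_e}
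\def\Bp{\mathrm{B}_{\mathrm{dR}}^+}
\def\Bd{\mathrm{B}_{\mathrm{dR}}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Fargues-Rapoport conjecture on flag varieties]{Fargues-Rapoport conjecture on flag varieties in the non-minuscule case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary triple $(G,\mu,b)$, we compare the weakly admissible locus in the flag variety with the image of the $p$-adic period map. We give group theoretic criteria for each of the two inclusions and for equality. For minuscule $\mu$ this recovers a theorem of Chen. For other $\mu$ both inclusions can fail, and full Hodge-Newton decomposability is neither necessary nor sufficient for equality. In the last section we show that every weakly admissible filtration with distinct jumps, over a complete algebraically closed field, comes from an admissible $\Bp$-lattice.
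\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a finite extension $F$ of $\Q_p$, a connected reductive group $G$ over $F$, a geometric cocharacter $\mu$ of $G$, and $b\in G(\breve F)$ whose Newton point is at most the Galois average of $\mu$. Fix also a complete algebraically closed field $C$ over $\breve F$, and write $\Fc$ for the set of $C$-points of the flag variety of $(G,\mu)$. Fontaine's condition on filtered isocrystals cuts out the weakly admissible locus $\Fc^{wa}\subseteq\Fc$ of Rapoport and Zink (\cite{RZ}). On the other hand, a point $y$ of the Schubert cell $\Gr_\mu$ in the $\Bp$-Grassmannian defines a $G$-bundle $\E_{b,y}$ on the Fargues-Fontaine curve, and $y$ is called admissible if this bundle is semi-stable. Using the Bialynicki-Birula map $\pi:\Gr_\mu\to\Fc$, put
\[\begin{split}
\Fc^{a}&=\{x\in\Fc\mid \text{some point of }\pi^{-1}(x)\text{ is admissible}\},\\
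\Fc^{sa}&=\{x\in\Fc\mid \text{every point of }\pi^{-1}(x)\text{ is admissible}\}.
\end{split}\]
Thus $\Fc^a$ is the image of the period map which sends a local shtuka of type $\mu$ to its Hodge filtration (cf. \cite{SW}, Lecture 23). When $\mu$ is minuscule, $\pi$ is bijective and both sets are the usual admissible locus.

In the minuscule case, Hartl (\cite{Har}) and Rapoport (\cite{Ra}) asked when $\Fc^a=\Fc^{wa}$. Hartl answered the question for $\GL_n$. For basic $b$, the answer conjectured by Fargues and Rapoport was established by Chen, Fargues and Shen (\cite{CFS}). It is expressed by the full Hodge-Newton decomposability of G\"ortz, He and Nie (\cite{GHN}). Chen then treated all $b$. To keep the statements short, let $G$ be quasi-split and $[b]\in B(G,\mu)$ until the end of the introduction. Let $M$ be the standard Levi subgroup, containing the centralizer of the Newton point, for which $[b]\in B(M,\mu)$ and $(M,\mu,b)$ is Hodge-Newton indecomposable.

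\begin{itheorem}[\cite{Ch}, Theorem 4.1]
For minuscule $\mu$, one has $\Fc^a=\Fc^{wa}$ exactly when $b$ is basic in $M$ and $(M,\mu)$ is fully Hodge-Newton decomposable.
\end{itheorem}

For general $\mu$, Shen (\cite{Sh}, for basic $b$) and Wu (\cite{Wu}, for all $b$) proved that the same condition governs the equality of the admissible locus of $\Gr_\mu$ with the locus $\Gr_\mu^{wa}$ studied in \cite{Vi}, \cite{NV} and \cite{CT}. The latter is not defined by Fontaine's condition: it contains $\pi^{-1}(\Fc^{wa})$, in general strictly (\cite{Vi}, Example 4.10). These results therefore do not decide whether the period map has image $\Fc^{wa}$.

In this article we remove the minuscule hypothesis on the flag variety itself. The answer involves the following numbers. For dominant $\mu$, let $\Sigma(\mu)$ be the smallest set of cocharacters that contains $\mu$ and is stable under $\lambda\mapsto\lambda-k\alpha^\vee$, where $\alpha$ is a root, $0<k\le\la\alpha,\lambda\ra$, and $k\neq\la\alpha,\lambda\ra$ if $\alpha$ is positive. For a Galois orbit $j$ of simple roots, let $\omega_j$ be the sum of the corresponding fundamental weights, and put
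\[\delta(\omega_j,\mu)=\min_{\lambda\in\Sigma(\mu)}\la\omega_j,\lambda\ra.\]
Let $(G_i,\mu_i,b_i)$ be the images of $(M,\mu,b)$ in the $F$-simple factors of $M_{ad}$.

\begin{itheorem}[Theorem \ref{main}]
Let $\mu$ be arbitrary.
\begin{enumerate}
\item $\Fc^a=\Fc^{wa}$ if and only if, for each $i$, one of the following holds:
\begin{enumerate}
\item $b_i$ is basic, $\mu_i$ is minuscule and $(G_i,\mu_i)$ is fully Hodge-Newton decomposable;
\item $b_i$ is superbasic and $\delta(\omega_j,\mu_i)\le1$ for all $j$.
\end{enumerate}
\item $\Fc^a\subseteq\Fc^{wa}$ if and only if, for each $i$, $\mu_i$ is minuscule or $b_i$ is superbasic.
\item $\Fc^{wa}\subseteq\Fc^a$ if and only if the inequalities \eqref{criterion} hold, which is a finite condition on the root datum. For basic $b$ they reduce to $\delta(\omega_j,\mu)\le 1$ for all $j$.
\item $\Fc^{sa}=\Fc^{wa}$ if and only if $b$ is basic in $M$ and $(M,\mu)$ is fully Hodge-Newton decomposable.
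\end{enumerate}
\end{itheorem}

Each of (1) and (4) specializes to Chen's theorem. The necessity in (4) also sharpens the necessity in Wu's theorem, since it finds a non-admissible point in the smaller set $\pi^{-1}(\Fc^{wa})$. Our proof uses none of these earlier theorems, and it needs no case-by-case study of root systems. For $\GL_n$ we obtain the following version over $C$ of the theorem of Colmez and Fontaine (\cite{CF}).

\begin{icorollary}[Corollary \ref{small}]
Let $G=\GL_n$, and let $h_m$ be the multiplicity of $m$ in $\mu$. If $h_m+h_{m+1}\le4$ for all $m$, then $\Fc^{wa}\subseteq\Fc^a$ for every $b$. The constant $4$ is optimal.
\end{icorollary}

The main ingredient is a minimax principle (Proposition \ref{minimax}). It implies that if no point of $\pi^{-1}(x)$ is admissible, then one parabolic reduction of $\E_b$ destabilizes all of them. This describes $\Fc^a$ by a semi-stability condition on the filtration alone (Theorem \ref{semistability}).

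Several ideas come from earlier work. The minimax principle is proved by adapting the classical infinitesimal study of Harder-Narasimhan strata (see \cite{Ho} for the tangent spaces of Newton strata), and we deduce invariance from uniqueness as Kempf does in \cite{Ke}. The reduction to $M$ and the idea of moving a point by automorphisms of $\E_b$ are taken from \cite{Ch}. Generic unipotent modifications of a split bundle were used by Viehmann in \cite{Vi}. The sets $\Sigma(\mu)$ are Bruhat intervals, whose convex hulls are studied in \cite{BH}.

The article is organized as follows. Section \ref{sec1} proves the minimax principle. Section \ref{sec2} defines the loci and describes $\Fc^a$. Section \ref{sec3} reduces their comparison to the triples $(G_i,\mu_i,b_i)$. The main theorem is stated in full and proved in Section \ref{sec4}. Section \ref{sec5} treats $\GL_n$.

\section*{Notations}

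Unless stated otherwise, $G$ is from now on adjoint and quasi-split. By Remark \ref{adjoint} this is no restriction.
\begin{itemize}
\item $\varpi$ is a uniformizer of $F$, $\Gamma=\mathrm{Gal}(\overline F|F)$ with $\overline F\subset C$, and $\sigma$ is the Frobenius of $\breve F$.
\item $\Be,\Bp,\Bd$ are the period rings of $C$ relative to $F$, and $t$ is a uniformizer of $\Bp$.
\item $T\subseteq B$ are a maximal torus and a Borel subgroup over $F$, with absolute Weyl group $W$, longest element $w_0$ and root subgroups $U_\alpha$. Lie algebras are written in gothic letters.
\item $\Delta_0$ is the set of $\Gamma$-orbits of simple roots, and $\Delta_{0,M'}\subseteq\Delta_0$ corresponds to a standard Levi subgroup $M'$. The $\Gamma$-average of a cocharacter $\lambda$ is $\lambda^\diamond$. For $\alpha\in j\in\Delta_0$ we put $\alpha_j^\vee=(\alpha^\vee)^\diamond$. The $\omega_j$ and the $\alpha_j^\vee$ are dual bases of $X^*(T)_\Q^\Gamma$ and $X_*(T)_\Q^\Gamma$. We write $v\le_{M'}v'$ if $v'-v\in\sum_{j\in\Delta_{0,M'}}\Q_{\ge0}\alpha_j^\vee$.
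\item For $\chi\in X^*(T)$, $V_\chi$ is the irreducible representation with extremal weight $\chi$, and $v_\chi\ne0$ is a vector of weight $\chi$. If $\chi$ is $\Gamma$-invariant, both are taken over $F$.
\item $\mu\in X_*(T)$ is dominant and $\mu^-=w_0\mu$. The zero cocharacter counts as minuscule.
\item $\nu$ is the \emph{anti-dominant} Newton point of $b$. We assume $(\mu^-)^\diamond\le_G\nu$, that is, $[b]\in A(G,\mu)$.
\item $L$ is the centralizer of $\nu$, $U$ is the unipotent radical of the standard parabolic subgroup with Levi component $L$, and $B_L=B\cap L=TN_L$. We choose $b$ in its $\sigma$-conjugacy class so that $b\in L(\breve F)$ has slope morphism $\nu$.
\item $\e_j\in(0,1]$ represents the class $\la\omega_j,\kappa_G(b)\ra\in\Q/\Z$, where $\kappa_G$ is the Kottwitz map. For $j\notin\Delta_{0,L}$ one has $\la\omega_j,\nu\ra\in\e_j+\Z$.
\end{itemize}

\section{Modifications of bundles on the Fargues-Fontaine curve}\label{sec1}

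\subsection{Vector bundles}
Let $X$ be the Fargues-Fontaine curve attached to $F$ and $C^\flat$, with its point $\infty$. We use the following facts from \cite{FF}. Closed points have degree $1$. We have $X\setminus\{\infty\}=\mathrm{Spec}\,\Be$, and $\Be$ is a principal ideal domain with units $F^\times$. Every vector bundle is a sum of stable bundles $\Oc(d)$, $d\in\Q$, and tensor products of semi-stable bundles are semi-stable. The space $H^0(\Oc(d))$ is zero for $d<0$, is $F$ for $d=0$, and has infinite dimension for $d>0$. Moreover $H^1(\Oc(d))=0$ for $d\ge0$.

Modules of finite length over $\Bp$ are $F$-Banach spaces, and finite free modules carry the limit topology. For $N\geq0$, the space $H^0(\Oc(N\infty))$ is a Banach space. It maps continuously to $t^{-N}\Bp$, and it maps onto $t^{-N}\Bp/\Bp$ with kernel $F$.

A finite free $\Be$-module $E$ and a $\Bp$-lattice $\Lambda\subset E\otimes\Bd$ glue to a vector bundle $E_\Lambda$, with $H^0(E_\Lambda)=E\cap\Lambda$. Its subbundles $\A_\Lambda$ correspond to the saturated submodules $\A\subseteq E$. If $\A$ has rank $r$ and $f$ generates $\det\A$, then
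\begin{equation}\label{degree}
\deg\A_\Lambda=\max\{k\mid f\in t^k\textstyle\bigwedge^r\Lambda\}.
\end{equation}

\begin{lemma}\label{elementary}
\begin{enumerate}
\item If all slopes of $\mathcal V$ are positive and $q$ is a closed point, then every non-zero map $\mathcal V\to k(q)$ is surjective on global sections. In particular, bundles with non-negative slopes are globally generated.
\item If all slopes of $E_\Lambda$ are negative, then every $\Bp$-submodule of $E\otimes\Bd$ contained in $E+\Lambda$ is contained in $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every non-zero quotient bundle of the kernel has degree at least $1-1=0$. So the kernel has no $H^1$.

(2) Otherwise there is a lattice $\Lambda\subset\Lambda'\subset E+\Lambda$ with $\Lambda'/\Lambda\simeq C$, and $H^0(E_{\Lambda'})$ maps onto $C$. But the non-zero subbundles of $E_{\Lambda'}$ have degree at most $-1+1=0$, so $H^0(E_{\Lambda'})$ has finite dimension over $F$.
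\end{proof}

\subsection{Families of lattices}

\begin{lemma}\label{rigidity}
Let $g$ be an automorphism of the $\Bd[z]$-module $E\otimes\Bd[z]$ with $g(0)=1$. For $z\in\Bp$ put $\Lambda_z=g(z)\Lambda$ and $H_z=E\cap\Lambda_z$. Suppose that $m=\dim_FH_0$ is finite.
\begin{enumerate}
\item We have $\dim_FH_z\le m$ for all $z$ near $0$.
\item If equality holds for all $z$ near $0$, then $\A=\Be H_0$ satisfies $\deg\A_{\Lambda_z}\ge0$ for all $z\in\Bp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N\ge0$ such that all coefficients of the polynomials $g$ and $h=g^{-1}$ map $\Lambda$ into $t^{-N}\Lambda$. Then $H_z$ is the kernel of
\[\phi_z: H=E\cap t^{-N}\Lambda\longrightarrow t^{-2N}\Lambda/\Lambda,\qquad e\mapsto h(z)e.\]
The slopes of $E_\Lambda$ are non-positive. By Lemma \ref{elementary}(1), applied to the dual, $E_\Lambda$ is a subbundle of some $\Oc^n$. Hence $H$ is a closed subspace of $H^0(\Oc(N\infty))^n$, and $\phi_z$ is a bounded operator depending continuously on $z$. A continuous surjection of Banach spaces with finite dimensional kernel takes closed subspaces to closed subspaces. Therefore $\phi_0(H)$ is closed.

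As $F$ is discretely valued, closed subspaces of $F$-Banach spaces have closed complements. Write $H=H_0\oplus H'$ with $H'$ closed, and let $\rho$ be a continuous projection of the target onto $\phi_0(H)$. The operator $\psi_z=\rho\phi_z|_{H'}$ is invertible for $z=0$, hence for $z$ in an open neighborhood $\Omega$ of $0$. If $e_1,\dots,e_m$ is a basis of $H_0$ and $z\in\Omega$, then the vectors
\[e_i(z)=e_i-\psi_z^{-1}\rho\phi_z(e_i)\]
form a basis of $\ker(\rho\phi_z)\supseteq H_z$. This proves (1).

For (2), shrink $\Omega$ so that the $e_i(z)$ form a basis of $H_z$ for all $z\in\Omega$. Then $\A(z)=\Be H_z$ defines a trivial subbundle of $E_{\Lambda_z}$, and the quotient bundle has negative slopes. Fix $z\in\Omega$. For $c\in\Bp$, the function $s\mapsto e_i(z+sc)$ of $s\in F$ is given near $0$ by a convergent power series. Let $\partial_ce_i(z)\in H$ be its derivative at $0$. Differentiating $\phi_{z+sc}(e_i(z+sc))=0$ gives
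\begin{equation}\label{derivative}
\partial_ce_i(z)+c\,u_i\in\Lambda_z,\qquad\text{where }u_i=g(z)h'(z)e_i(z).
\end{equation}
As $c$ is arbitrary, $\Bp u_i\subseteq E+\Lambda_z$. Lemma \ref{elementary}(2), applied to the quotient bundle, shows that $u_i\in\Lambda_z+\A(z)\otimes\Bd$. By \eqref{derivative}, the image of $\partial_1e_i(z)$ in $E/\A(z)$ is then a global section of the quotient bundle, so it vanishes. Thus $\partial_1e_i(z)\in\A(z)$ for all $z\in\Omega$.

For small $s\in F$ put $f(s)=e_1(s)\wedge\dots\wedge e_m(s)$. This is a convergent power series with values in $t^{-mN}\bigwedge^m\Lambda$, and we have shown that $f'(s)\in\Bd f(s)$. Its coordinates therefore satisfy $f_af_{a'}'=f_a'f_{a'}$, first as functions and hence as formal series. Choose $a$ with $f_a(0)\ne0$. In characteristic zero it follows that each $f_{a'}/f_a\in\Bd[[s]]$ is constant. So $\A(s)=\A$ for small $s\in F$, and $\deg\A_{\Lambda_s}=0$.

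By \eqref{degree}, the polynomial $(\bigwedge^mh(z))f(0)$ takes values in $\bigwedge^m\Lambda$ at infinitely many points of $F$. Its coefficients thus lie in $\bigwedge^m\Lambda$, and so do its values at all $z\in\Bp$. We conclude by \eqref{degree}.
\end{proof}

Let $R$ be a linear algebraic group over $\Bd$. We call a subgroup of $R(\Bd)$ \emph{exponential} if it is generated by subgroups of the form $\exp(\Bp Z)$, with $Z\in\mathrm{Lie}\,R$ nilpotent.

\begin{proposition}\label{minimax}
Let $(E_i,\Lambda_i)$ define finitely many non-zero vector bundles. Let $R$ act linearly on each $E_i\otimes\Bd$, and let $\Kc\subseteq R(\Bd)$ be exponential. There is $g_0\in\Kc$ with the following properties, where $\A_i\subseteq E_i$ denotes the first step of the Harder-Narasimhan filtration of $(E_i)_{g_0\Lambda_i}$.
\begin{enumerate}
\item $\deg(\A_i)_{g\Lambda_i}\ge\deg(\A_i)_{g_0\Lambda_i}$ for all $g\in\Kc$ and all $i$.
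\item $\A_i$ is stable under every automorphism of $E_i$ which preserves the set of lattices $\Kc\Lambda_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d_i(g)$ and $r_i(g)$ be the slope and the rank of the first Harder-Narasimhan step of $(E_i)_{g\Lambda_i}$. The degree of this bundle does not depend on $g$. So the pairs $(d_i(g),r_i(g))$ form a well-ordered set for the lexicographic order. Choose $g_0$ for which the family of these pairs is minimal for the product order, and put $d_i=d_i(g_0)$.

Given $g\in\Kc$, write $gg_0^{-1}=\prod_k\exp(Z_k)$ with $\exp(\Bp Z_k)\subseteq\Kc$, and put $g(z)=\prod_k\exp(zZ_k)$. We apply Lemma \ref{rigidity} to $(E_i)_{g_0\Lambda_i}\otimes\Oc(-d_i)$ and $g(z)\otimes1$. For $g'=g(z)g_0$, the dimension of $H_z$ is
\[\infty,\qquad r_i(g')\cdot\mathrm{rk}\,\Oc(-d_i),\qquad 0\]
according as $d_i(g')$ is greater than, equal to, or less than $d_i$. By part (1) of the lemma, none of the pairs increases for $z$ near $0$. By minimality they are all constant near $0$. Part (2) of the lemma, evaluated at $z=1$, now gives (1).

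It follows that $\A_i$ is the largest saturated submodule of $E_i$ that has slope at least $d_i$ for every lattice in $\Kc\Lambda_i$. This gives (2).
\end{proof}

\subsection{$G$-bundles}
For a reductive group, every bundle on $X$ comes from a unique $\sigma$-conjugacy class, and it is trivial on $X\setminus\{\infty\}$ (\cite{Fa}, \cite{An}). For a quasi-split group, every parabolic reduction can therefore be refined to a Borel reduction. A bundle is semi-stable if and only if its adjoint bundle is, and semi-stable bundles are classified by their first Chern class. As $G$ is adjoint, all vector bundles associated with a semi-stable $G$-bundle are trivial.

Let $\E_b^L$ be the semi-stable $L$-bundle defined by $b$, and let $\E_b$ be the induced $G$-bundle. They are canonically trivialized over $\Bp$. For a representation $V$ of $G$, let $V_m$ be the weight space of $\nu$ of weight $m\in\Q$. Then $\E_b(V)=\bigoplus_m\E_b^L(V_m)$, and $\E_b^L(V_m)$ is semi-stable of slope $-m$. For $m\in\Z$ we have
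\[\E_b^L(V_m)=D_m(V)\otimes_F\Oc(-m),\qquad D_m(V)=(V\otimes\breve F)^{b\sigma=\varpi^m}.\]

Put $K=G(\Bp)$ and $\Gr=G(\Bd)/K$. For $y=gK\in\Gr$, the bundle $\E_{b,y}(V)$ is glued from the module $E(V)=\Gamma(X\setminus\{\infty\},\E_b(V))$ and the lattice $\Lambda_y=g(V\otimes\Bp)$. The group $\tilde J_b=\mathrm{Aut}(\E_b)$ acts on $\Gr$ through $K$, and it preserves the isomorphism class of $\E_{b,y}$.

Let $\chi\in X^*(T)^\Gamma$. An \emph{extremal line} is a saturated submodule $\Lc\subseteq E(V_\chi)$ such that $\Lc\otimes\Bd$ is a $G(\Bd)$-translate of $\Bd v_\chi$. This is the same as a reduction of $\E_b$ to the parabolic subgroup stabilizing $Fv_\chi$. We write $\Lc_y$ for $\Lc_{\Lambda_y}$.

\begin{corollary}\label{common}
Let $O\subseteq\Gr$ be an orbit of an exponential subgroup, and suppose that no $\E_{b,y}$ with $y\in O$ is semi-stable. Then there are a dominant $\chi\in X^*(T)^\Gamma$ and an extremal line $\Lc\subseteq E(V_\chi)$, stable under the stabilizer of $O$ in $\tilde J_b$, such that $\deg\Lc_y>0$ for all $y\in O$.
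\end{corollary}
\begin{proof}
Proposition \ref{minimax}, applied to $E(\g)$, gives a point $y_0\in O$ and a submodule $\A$ of positive degree at $y_0$. The subbundle $\A_{\Lambda_{y_0}}$ is associated with the canonical reduction of $\E_{b,y_0}$ and a $B$-stable $F$-subspace $\mathfrak a\subseteq\g$. The line $\det\mathfrak a$ is the highest weight line of a subrepresentation $V_\chi\subseteq\bigwedge^\bullet\g$. Take $\Lc=\det\A$.
\end{proof}

\section{Admissible locus and weakly admissible locus}\label{sec2}

\subsection{Definitions}
For $\lambda\in X_*(T)$ put $y_\lambda=\lambda(t)^{-1}K$, and let $\Gr_\mu=Ky_\mu$. For $\eta\in W\mu$, let $x_\eta\in\Fc$ be the filtration for which $\Fil^iV_C$ is the sum of the weight spaces of $\eta$ of weight at least $i$. Thus $x_\mu$ is the fixed point of $B$. The map $\pi:\Gr_\mu\to\Fc$ is $K$-equivariant and sends $y_\eta$ to $x_\eta$. Explicitly, $\Fil^i_{\pi(y)}V_C$ is the image of $t^i\Lambda_y\cap(V\otimes\Bp)$. We call the points of $\pi^{-1}(x)$ the \emph{lifts} of $x$. One has
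\begin{equation}\label{fiber}
\pi^{-1}(x_\eta)=\prod_{\la\alpha,\eta\ra<0}U_\alpha(t\Bp)\cdot y_\eta.
\end{equation}
Hence the fibers of $\pi$ are the orbits of the exponential group $\Kc_1$ generated by the $\exp(t\Bp Z)$, with $Z\in\g\otimes\Bp$ nilpotent.

\begin{definition}
A point $y\in\Gr_\mu$ is \emph{admissible} if $\E_{b,y}$ is semi-stable. A point $x\in\Fc$ is \emph{admissible} if it has an admissible lift, and \emph{strongly admissible} if all its lifts are admissible. It is \emph{weakly admissible} if $(V\otimes\breve F,b\sigma,\Fil_x)$ is weakly admissible in Fontaine's sense for every representation $V$. These points form the sets $\Fc^a$, $\Fc^{sa}$ and $\Fc^{wa}$.
\end{definition}

Weak admissibility can be tested on one faithful representation (\cite{RZ}, Definition 1.18). Passing to determinants of sub-isocrystals, we see that $x$ is weakly admissible if and only if
\begin{equation}\label{wa}
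D_m(V)\cap\Fil_x^{m+1}V_C=0\qquad\text{for all }m\in\Z
\end{equation}
for every $V$, and that it is enough to take $V=\bigwedge^\bullet\g$. Since $[b]\in A(G,\mu)$, there are weakly admissible points over finite extensions of $\breve F$ (\cite{RV}, Proposition 3.1). These are admissible by the theorem of Colmez and Fontaine (\cite{CF}; \cite{FF}, Chapter 10). So $\Fc^a$ and $\Fc^{wa}$ are non-empty.

\begin{remark}\label{adjoint}
The definitions make sense for any connected reductive $G$ and $[b]\in A(G,\mu)$, and the three conditions can then be tested on the adjoint representation (for the last one see \cite{DOR}, Corollary 9.2.26). Write $G_{ad}$ as the $\sigma$-centralizer of a basic element $b^*$ of its quasi-split inner form $G^*$. Replacing $(G,b)$ by $(G^*,b_{ad}b^*)$ changes neither $\pi:\Gr_\mu\to\Fc$ nor the isocrystal attached to $\mathrm{Lie}\,G_{ad}$. So it does not change the three loci, and our results apply to every $G$ after this replacement.
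\end{remark}

Fix a section $C\to\Bp$ of the residue map which is a ring homomorphism and extends the natural embeddings of $\breve F$ and $\overline F$. It is not required to be continuous. It identifies $\Bp$ with $C[[t]]$.

\begin{lemma}\label{easy}
\begin{enumerate}
\item We have $\Fc^{sa}\subseteq\Fc^{wa}$.
\item Let $M'$ be a standard Levi subgroup with $b\in M'(\breve F)$. If $M'(C)x_\eta$ meets $\Fc^{wa}$, then $\la\omega_j,\eta-\nu\ra=0$ for all $j\notin\Delta_{0,M'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $x=gx_\mu$ with $g\in G(C)\subset K$, and put $y=gy_\mu$. A non-zero vector in the intersection \eqref{wa} lies in $t^{m+1}\Lambda_y$. So it defines a line bundle of positive degree in $\E_{b,y}(V)$.

(2) Let $\chi\in X^*(T)$ be a positive or negative multiple of $\omega_j$. The line $Fv_\chi$ is stable under $M'$. It defines a sub-isocrystal of slope $\la\chi,\nu\ra$ with jump $\la\chi,\eta\ra$. Hence $\la\chi,\eta-\nu\ra\le0$ for both signs.
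\end{proof}

\subsection{The fibers of the Bialynicki-Birula map}
Through $\Bp=C[[t]]$, we view $\Gr$ as the usual affine Grassmannian over $C$, with its Zariski topology. For $\eta\in W\mu$ and $\chi\in X^*(T)_\Q$, put
\[\Sigma(\eta)=\{\lambda\in X_*(T)\mid y_\lambda\in\overline{\pi^{-1}(x_\eta)}\},\qquad\delta(\chi,\eta)=\min_{\lambda\in\Sigma(\eta)}\la\chi,\lambda\ra.\]
Clearly $\Sigma(w\mu)=w\Sigma(\mu)$. The fiber $\pi^{-1}(x_\mu)$ is the orbit of $y_\mu$ under the Iwahori subgroup defined by $B$. So $\Sigma(\mu)$ is an interval for the Bruhat order. This order is generated by the affine reflections, which gives the description of $\Sigma(\mu)$ in the introduction (cf. \cite{BH}). In particular $\Sigma(\eta)=\{\eta\}$ if $\mu$ is minuscule, and in general
\begin{equation}\label{move}
\lambda\in\Sigma(\eta),\quad 0\le k<\la\alpha,\lambda\ra\quad\Longrightarrow\quad\lambda-k\alpha^\vee\in\Sigma(\eta)
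\end{equation}
for every root $\alpha$ and integer $k$. For $\chi\in X^*(T)$ put $d_\chi(y)=\max\{k\mid v_\chi\in t^k\Lambda_y\}$.

\begin{lemma}\label{delta}
\begin{enumerate}
\item On $\pi^{-1}(x_\eta)$, the function $d_\chi$ has maximum $\la\chi,\eta\ra$ and minimum $\delta(\chi,\eta)$.
\item The function $\delta(-,\eta)$ is linear on each closed Weyl chamber.
\item If $\chi$ is dominant, then $\delta(\chi,\eta)\le\delta(\chi,\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v_\chi\in t^k\Lambda_y$, then $v_\chi\in\Fil^k_{\pi(y)}$. Together with $d_\chi(y_\eta)=\la\chi,\eta\ra$, this gives the maximum.

Fix a Weyl chamber, and let $N'$ be the unipotent radical of the corresponding Borel subgroup. For $\chi$ in the closed chamber, $d_\chi$ is equal to $\la\chi,\lambda\ra$ on the locally closed set $S_\lambda=N'(\Bd)y_\lambda$. These sets partition $\Gr$, and a cocharacter of $T$ contracts $S_\lambda$ to $y_\lambda$. The closure $Z$ of $\pi^{-1}(x_\eta)$ is irreducible and $T$-stable. So it meets $S_\lambda$ exactly for $\lambda\in\Sigma(\eta)$, and some $S_{\lambda_0}$ contains a dense open subset of $Z$. The condition $d_\chi\ge k$ is closed. Hence $\la\chi,\lambda_0\ra$ is the minimum of $d_\chi$ both on $Z$ and on $\pi^{-1}(x_\eta)$. This proves (1) and (2).

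For (3), consider the set of $x$ such that $d_\chi\ge\delta(\chi,\eta)$ on all of $\pi^{-1}(x)$. It is non-empty and $B$-stable, and it is closed because $\pi$ is smooth. So it contains $x_\mu$.
\end{proof}

\subsection{A semi-stability criterion}
Let $R\supseteq T$ be a connected $F$-subgroup of $G$, and let $\Rc$ be a reduction of $\E_b$ to $R$. A trivialization of $\Rc$ over $\Bp$ gives a new trivialization of $\E_b$. We say that $x\in\Fc$ is \emph{in position $\eta$} with respect to $\Rc$ if $x$ becomes $x_\eta$ in some such trivialization. Suppose this is so, and that $R$ stabilizes $Fv_\chi$, where $\chi\in X^*(T)^\Gamma$. Then the line bundle $\chi_*\Rc$ defines an extremal line $\Lc$, and Lemma \ref{delta}(1) gives
\begin{equation}\label{range}
\min_{\pi(y)=x}\deg\Lc_y=\deg\chi_*\Rc+\delta(\chi,\eta),\qquad
\max_{\pi(y)=x}\deg\Lc_y=\deg\chi_*\Rc+\la\chi,\eta\ra.
\end{equation}

By the Bruhat decomposition, every point of $\Fc$ has a position with respect to a reduction of $\E_b$ to $B$. Likewise, every point of $\bigcup_\eta L(C)x_\eta$ has a position with respect to a reduction of $\E_b^L$ to $B_L$. For a bundle $\Bc$ under $B$, $B_L$ or $T$, define $\deg\Bc\in X_*(T)^\Gamma_\Q$ by $\la\chi,\deg\Bc\ra=\deg\chi_*\Bc$ for $\chi\in X^*(T)^\Gamma$.

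\begin{theorem}\label{semistability}
A point $x\in\Fc$ is admissible if and only if
\[\la\omega_j,\deg\Bc\ra+\delta(\omega_j,\eta)\le0\]
for all $j\in\Delta_0$ and all reductions $\Bc$ of $\E_b$ to $B$, where $\eta$ is the position of $x$ with respect to $\Bc$.
\end{theorem}
\begin{proof}
The necessity follows from \eqref{range}. If $x$ is not admissible, apply Corollary \ref{common} to $\pi^{-1}(x)$, and refine the resulting parabolic reduction to a Borel reduction $\Bc$. By \eqref{range}, $\la\chi,\deg\Bc\ra+\delta(\chi,\eta)>0$ for a non-negative combination $\chi$ of the $\omega_j$. We conclude by Lemma \ref{delta}(2).
\end{proof}

In particular, a point of $\Fc$ that acquires an admissible lift over an extension of $C$ already has one over $C$.

\section{Hodge-Newton decomposability}\label{sec3}

Write $\nu-(\mu^-)^\diamond=\sum_jn_j\alpha_j^\vee$, so that $n_j=\la\omega_j,\nu-\mu^-\ra\ge0$. Let $M$ be the standard Levi subgroup with
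\[\Delta_{0,M}=\Delta_{0,L}\cup\{j\mid n_j>0\}.\]
It is the $w_0$-conjugate of the group in the introduction. The triple $(G,\mu,b)$ is \emph{Hodge-Newton decomposable} if $M\ne G$. We call it \emph{fully Hodge-Newton decomposable} if $(G,\mu,b')$ is Hodge-Newton decomposable for every non-basic $[b']\in A(G,\mu)$ with $\kappa_G(b')=\kappa_G(b)$. For $[b]\in B(G,\mu)$ this is the usual condition on the pair $(G,\mu)$. We recall the minute criterion of \cite{GHN} and \cite{CFS}.

\begin{lemma}\label{minute}
Let $G$ be $F$-simple. Then $(G,\mu,b)$ is fully Hodge-Newton decomposable if and only if $\la\omega_j,\mu\ra\le\e_j$ for all $j$.
\end{lemma}
\begin{proof}
For dominant $v\in X_*(T)_\Q^\Gamma$, call $j$ a break of $v$ if the roots in $j$ do not vanish on $v$. By \cite{CFS}, Proposition 4.2, the dominant Newton points of the classes $[b']$ in question are the non-zero dominant $v\le_G\mu^\diamond$ with $\la\omega_j,v\ra\in\e_j+\Z$ at every break. At a break we then have $\e_j\le\la\omega_j,v\ra\le\la\omega_j,\mu\ra$. So the stated inequalities imply decomposability. Conversely, suppose $\la\omega_j,\mu\ra>\e_j$, and let $v$ have the single break $j$ with $\la\omega_j,v\ra=\e_j$. It is a multiple, by a factor in $(0,1)$, of the average of $\mu^\diamond$ under the Weyl group of its centralizer. So $v\le_G\mu^\diamond$, and its class is indecomposable.
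\end{proof}

Write $M_{ad}=\prod G_i$ with $F$-simple factors $G_i$. Let $b_i$ be the image of $b$ in $G_i$, and let $\mu_i$ be the dominant conjugate of the image of $\mu^-$. Then $[b_i]\in A(G_i,\mu_i)$. We call the triples $(G_i,\mu_i,b_i)$ the \emph{constituents} of $(G,\mu,b)$, and write $\Fc_i$ for their flag varieties.

\begin{lemma}\label{strict}
If $\mu_i\ne0$, then $n_j>0$ for every $j$ belonging to $G_i$.
\end{lemma}
\begin{proof}
Suppose $n_j=0$. Then $j\in\Delta_{0,L}$, so for $\alpha\in j$ we get
\[0\le-\la\alpha,(\mu^-)^\diamond\ra=\sum_{j'\ne j}n_{j'}\la\alpha,\alpha_{j'}^\vee\ra\le0.\]
Hence the roots in $j$ vanish on $\mu^-$, and $n_{j'}=0$ for all neighbors $j'$ of $j$. By connectedness, $\mu_i=0$.
\end{proof}

Let $P$ be the standard parabolic subgroup with Levi component $M$. The projection $P\to M$ induces a surjection $\mathrm{pr}:P(C)x_{\mu^-}\to\prod_i\Fc_i$. The next statement extends \cite{Ch}, Proposition 3.7; compare \cite{Wu}, Proposition 2.7, for Schubert cells.

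\begin{proposition}\label{levi}
For $*\in\{a,sa,wa\}$ we have $\Fc^*=\mathrm{pr}^{-1}(\prod_i\Fc_i^*)$.
\end{proposition}
\begin{proof}
Let $\chi\in X^*(T)$ be a positive multiple of $\sum_{j\notin\Delta_{0,M}}\omega_j$. The line $Fv_\chi$ defines a sub-isocrystal of slope $m=\la\chi,\nu\ra=\la\chi,\mu^-\ra$, and $m$ is the smallest weight of $\mu$ on $V_\chi$. Suppose $x\notin P(C)x_{\mu^-}$. Then $x\in B(C)x_\eta$ with $\eta\notin W_M\mu^-$, so $\la\chi,\eta\ra>m$ and $v_\chi\in\Fil_x^{m+1}$. Thus $x\notin\Fc^{wa}$. For every lift $y$ of $x$ we also get
\[v_\chi\in t^{m+1}\Lambda_y+t(V_\chi\otimes\Bp)=t^{m+1}\Lambda_y.\]
Thus $x\notin\Fc^a$.

Now let $x\in P(C)x_{\mu^-}$. By \eqref{fiber}, the lifts $y$ of $x$ lie in $P(\Bp)y_{\mu^-}$, and the projection to $M$ maps them onto the lifts $y_M$ of $\mathrm{pr}(x)$. Choose a filtration of $\g$ by $P$-stable $F$-subspaces such that $P$ acts on the graded pieces through $M$. It induces a filtration of $\E_{b,y}(\g)$, whose graded pieces are the bundles attached to $y_M$ and these representations of $M$. They have degree zero, because $\nu$ and $\mu^-$ agree on the $F$-rational characters of $M$. Hence $\E_{b,y}(\g)$ is semi-stable if and only if all graded pieces are. As $\mathfrak m$ is a direct summand of the $M$-module $\g$, this holds if and only if $y_M$ is admissible.

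The same argument applies to the filtered isocrystals attached to $x$ and $\mathrm{pr}(x)$, since $\g$ is a faithful representation of $M$. We pass from $M$ to $\prod G_i$ by Remark \ref{adjoint}.
\end{proof}

\section{Comparison of the admissible and weakly admissible loci}\label{sec4}

Call $\eta\in W\mu$ \emph{relevant} if $\la\omega_j,\eta\ra\le\la\omega_j,\nu\ra$ for all $j\notin\Delta_{0,L}$. For relevant $\eta$, define $\nu_\eta\in X_*(T)^\Gamma_\Q$ by rounding $\nu$ upwards:
\[\la\omega_j,\nu_\eta\ra=\begin{cases}
\min\{c\in\e_j+\Z\mid c\ge\la\omega_j,\nu\ra\}&\text{if }\la\omega_j,\eta\ra\le\la\omega_j,\nu\ra,\\
\min\{c\in\e_j+\Z\mid c>\la\omega_j,\nu\ra\}&\text{if }\la\omega_j,\eta\ra>\la\omega_j,\nu\ra.
\end{cases}\]
Then $\nu\le_L\nu_\eta$. Recall that $b$ is \emph{superbasic} if no $\sigma$-conjugate of $b$ lies in a proper standard Levi subgroup. Equivalently, $b$ is basic and its $\sigma$-centralizer $J_b$ is anisotropic.

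\begin{theorem}\label{main}
Let $\mu$ be arbitrary and $[b]\in A(G,\mu)$.
\begin{enumerate}
\item $\Fc^a=\Fc^{wa}$ if and only if each constituent $(G_i,\mu_i,b_i)$ satisfies one of the following conditions:
\begin{enumerate}
\item it is fully Hodge-Newton decomposable, $b_i$ is basic and $\mu_i$ is minuscule;
\item $b_i$ is superbasic and $\delta(\omega_j,\mu_i)\le\e_j$ for all $j$, both sides being computed for $(G_i,\mu_i,b_i)$.
\end{enumerate}
\item $\Fc^a\subseteq\Fc^{wa}$ if and only if, for each constituent, $\mu_i$ is minuscule or $b_i$ is superbasic.
\item $\Fc^{wa}\subseteq\Fc^a$ if and only if
\begin{equation}\label{criterion}
\delta(\chi,\eta)\le\la\chi,\nu_\eta\ra
\end{equation}
for all relevant $\eta$ and all $L$-dominant $\chi\in X^*(T)_\Q^\Gamma$. For basic $b$, this is equivalent to $\delta(\omega_j,\mu)\le\e_j$ for all $j\in\Delta_0$.
\item $\Fc^{sa}=\Fc^{wa}$ if and only if each constituent is fully Hodge-Newton decomposable with $b_i$ basic.
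\end{enumerate}
\end{theorem}

By Lemma \ref{delta}(2), it suffices to test \eqref{criterion} on the finitely many $L$-dominant elements of $\bigcup_jW^\Gamma\omega_j$. The theorem rests on two propositions.

\begin{proposition}\label{points}
Let $\eta\in W\mu$.
\begin{enumerate}
\item Let $\bar x$ be in position $\eta$ with respect to a reduction $\Bc$ of $\E_b^L$ to $B_L$. If $U(C)\bar x$ meets $\Fc^{wa}$, then $\eta$ is relevant and $\nu_\eta\le_L-\deg\Bc$.
\item If $\eta$ is relevant, there are a reduction $\Bc$ of $\E_b^L$ to $B_L$ with $\deg\Bc=-\nu_\eta$, and a point $\bar x$ in position $\eta$ with respect to $\Bc$, such that $\tilde J_b\bar x$ meets $\Fc^{wa}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{excess}
Suppose that $G$ is $F$-simple and that $\la\omega_j,\nu-\mu^-\ra>0$ for all $j$. If $\mu$ is not minuscule and $b$ is not superbasic, then $\Fc^a\not\subseteq\Fc^{wa}$.
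\end{proposition}

We first deduce the theorem, and prove the propositions afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (3). Suppose that \eqref{criterion} fails for some $\eta$ and $\chi$. We may take $\chi$ integral. As $\chi$ is $L$-dominant, $B_L$ stabilizes $Fv_\chi$. By \eqref{range}, the point $\bar x$ of Proposition \ref{points}(2) is not admissible. Then no point of $\tilde J_b\bar x$ is admissible, so $\Fc^{wa}\not\subseteq\Fc^a$.

Conversely, let $x\in\Fc^{wa}\setminus\Fc^a$. Write $x=u\bar x$ with $u\in U(C)\subset K$ and $\bar x\in\bigcup_\eta L(C)x_\eta$. Corollary \ref{common} and \eqref{degree} give a representation $V=V_{\chi_0}$ and an extremal line $\Be e\subseteq E(V)$ with
\[e\in t\Lambda(x),\qquad\text{where }\Lambda(x)=\bigcap_{\pi(y)=x}\Lambda_y.\]
We have $\Lambda(x)=u\Lambda(\bar x)$. The center of $L$ fixes $\bar x$, so $\Lambda(\bar x)$ is graded by the weights of $\nu$. Let $e_m\in E(V)$ be the non-zero component of $e$ of largest weight $m$. Since $u^{-1}-1$ lowers the weights of $\nu$, the vector $e_m$ is also a component of $u^{-1}e$. Hence $e_m\in t\Lambda(\bar x)$. The saturation $\Lc$ of $\Be e_m$ therefore satisfies $\deg\Lc_y>0$ for all lifts $y$ of $\bar x$.

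Let $Y$ be the closed orbit of $G$ in $\mathbb P(V)$. The point $[e_m]$ is a limit of $[e]$ under a cocharacter, so it lies in $Y$. Thus $\Lc$ is a section of $\E_b^L\times^L(Y\cap\mathbb P(V_m))$. Geometrically, $Y\cap\mathbb P(V_m)$ is a finite disjoint union of flag varieties of $L$. As $H^0(X,\Oc)=F$, the section lands in one of them, and this one is defined over $F$. Its unique $B_L$-fixed point is a line $Fv_\chi$, with $\chi\in W\chi_0$ both $\Gamma$-invariant and $L$-dominant. So $\Lc$ is a parabolic reduction of $\E_b^L$. Refine it to a reduction $\Bc$ to $B_L$, and let $\eta$ be the position of $\bar x$. By Proposition \ref{points}(1), $\eta$ is relevant, and by \eqref{range}
\[\delta(\chi,\eta)>\la\chi,-\deg\Bc\ra\ge\la\chi,\nu_\eta\ra.\]
So \eqref{criterion} fails.

Suppose now that $b$ is basic. Then $\nu=0$, every $\eta$ is relevant, and it suffices to take $\chi=\omega_j$. We have $\la\omega_j,\nu_\eta\ra=\e_j$, except when $\e_j=1$ and $\la\omega_j,\eta\ra\le0$. In that case $\la\omega_j,\nu_\eta\ra=0$, and \eqref{criterion} holds because $\delta(\omega_j,\eta)\le\la\omega_j,\eta\ra$. The last assertion of (3) thus follows from Lemma \ref{delta}(3).

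For the other parts, Proposition \ref{levi} and the non-emptiness of $\Fc_i^a$ and $\Fc_i^{wa}$ reduce us to a single constituent. The case $\mu=0$ is trivial. By Lemma \ref{strict}, we may therefore assume that $G$ is $F$-simple and that $\la\omega_j,\nu-\mu^-\ra>0$ for all $j$.

The necessity in (2) is Proposition \ref{excess}. If $\mu$ is minuscule, then $\Fc^a=\Fc^{sa}\subseteq\Fc^{wa}$. If $b$ is superbasic, then $\Fc^{wa}=\Fc$. Indeed, a non-zero vector of $D_0(V)\cap\Fil_x^1$ would be an unstable $F$-rational vector in the representation $D_0(V)$ of $J_b$. By Kempf's theorem (\cite{Ke}), it would be destabilized by a cocharacter of $J_b$ defined over $F$, which is impossible. This proves (2).

If $b$ is not basic, apply Proposition \ref{points}(2) to $\eta=\mu^-$. The point $\bar x\in L(C)x_{\mu^-}$ is not weakly admissible, by Lemma \ref{easy}(2). So $\Fc^{wa}$ is not stable under $\tilde J_b$, and it equals neither $\Fc^a$ nor $\Fc^{sa}$. For (1) and (4) we may thus assume that $b$ is basic. Then (1) follows from (2), (3) and Lemma \ref{minute}.

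Finally we prove (4), using Lemma \ref{minute} and Lemma \ref{easy}(1). If $\la\omega_j,\mu\ra>\e_j$, then Proposition \ref{points}(2) for $\eta=\mu$ and the second formula in \eqref{range} give a weakly admissible point with a non-admissible lift. Conversely, let $x\in\Fc^{wa}$ have a non-admissible lift. Refine the canonical reduction of this modification to $B$. Let $\Bc$ be the corresponding reduction of $\E_b$, and let $\eta$ be the position of $x$. By \eqref{range} and Proposition \ref{points}(1), there is $j$ with
\[\la\omega_j,\mu\ra\ge\la\omega_j,\eta\ra>\la\omega_j,-\deg\Bc\ra\ge\la\omega_j,\nu_\eta\ra\ge0.\]
As $\la\omega_j,\eta\ra>0$, we have $\la\omega_j,\nu_\eta\ra=\e_j$. Hence $\la\omega_j,\mu\ra>\e_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{points}]
(1) Put $\gamma=-\deg\Bc$. Comparing first Chern classes gives $\la\omega_j,\gamma\ra\in\e_j+\Z$, and the semi-stability of $\E_b^L$ gives $\nu\le_L\gamma$. So it suffices to show that $\la\omega_j,\gamma-\nu\ra=0$ implies $\la\omega_j,\eta-\nu\ra\le0$.

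Let $\chi\in X^*(T)$ be a positive multiple of such an $\omega_j$, and put $m=\la\chi,\gamma\ra=\la\chi,\nu\ra$. The line bundle $\chi_*\Bc$ has degree $-m$ and is a subbundle of $D_m(V_\chi)\otimes\Oc(-m)$. So it equals $e\otimes\Oc(-m)$ for some $e\in D_m(V_\chi)$, and $e\in\Fil_{\bar x}^{\la\chi,\eta\ra}$. As $m$ is the smallest weight of $\nu$ on $V_\chi$, the group $U$ fixes $e$. Thus $e\in\Fil_x^{\la\chi,\eta\ra}$ for a weakly admissible point $x$, and \eqref{wa} gives $\la\chi,\eta\ra\le m$.

(2) Put $V=\bigwedge^\bullet\g$. Below, $m$ runs over the integers with $V_m\ne0$. For $x\in\Fc$ put
\[S_m(x)=\{e\in V_m\otimes C\mid U(C)e\subseteq\Fil_x^{m+1}V_C\}.\]
This space is unchanged when $x$ is moved by $U(C)$, and it is equivariant for $L(C)$.

\medskip
\noindent\emph{Claim 1: there are $\Bc$ of degree $-\nu_\eta$ and $\bar x$ in position $\eta$ with $D_m(V)\cap S_m(\bar x)=0$ for all $m$.}

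If $\lambda\in X_*(T)$ lifts $\kappa_L(b)$, then $\nu_\eta-\lambda^\diamond\in\sum_{j\in\Delta_{0,L}}\Z\alpha_j^\vee$. So we may choose $\lambda$ with $\lambda^\diamond=\nu_\eta$. Its class in $B(T)=X_*(T)_\Gamma$ gives a $T$-bundle $\mathcal T$ of degree $-\nu_\eta$, whose induced $L$-bundle has the same first Chern class as $\E_b^L$. Trivialize $\mathcal T$ over $\Bp$. Let $\mathcal V_m\subseteq\mathcal T(V_m)$ be the sheaf of sections whose value at $\infty$ lies in $S_m(x_\eta)$.

Apply Proposition \ref{minimax} to the bundles $\mathcal T(\mathfrak l)$ and $\mathcal V_m$, with $\Kc=N_L(\Bd)$. We obtain $g_0\in N_L(\Bd)$. Let $\Bc$ be the modification of $\mathcal T\times^TB_L$ by $g_0$. It has degree $-\nu_\eta$, and $g_0$ trivializes it over $\Bp$.

Let $\A$ be one of the resulting submodules, of rank $r$. Let $V'$ be the corresponding representation $V_m$ or $\mathfrak l$; in the second case put $m=0$. By Proposition \ref{minimax}(2), $\A$ is stable under $T(F)$, and under $\exp(Z)$ for all sections $Z$ of $\mathcal T(\mathfrak n_L)$ over $X\setminus\{\infty\}$. So $\A\otimes\Bd$ is stable under $B_L$, which acts on its determinant by an $L$-dominant character $\chi$. This character is $\Gamma$-invariant, because it maps the Zariski dense subgroup $T(F)$ to $\Be^\times=F^\times$. Now $\det\A$ lies in the summand of $\mathcal T(\bigwedge^rV')$ of weight $\chi$, which is a sum of copies of $\Oc(-\la\chi,\nu_\eta\ra)$. Write $\deg_g\A$ for the degree of $\A$ after translating the lattice by $g$. Then
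\begin{equation}\label{chain}
\deg_{g_0}\A\le\deg_1\A\le-\la\chi,\nu_\eta\ra\le-\la\chi,\nu\ra=-rm.
\end{equation}
For $V'=\mathfrak l$ this shows that $\Bc\times^{B_L}L$ is semi-stable, hence isomorphic to $\E_b^L$. Fix an isomorphism, and let $\bar x$ be the point which is $x_\eta$ in the trivialization of $\Bc$.

Suppose that $D_m(V)\cap S_m(\bar x)\ne0$. Then the modification of $\mathcal V_m$ by $g_0$ contains $\Oc(-m)$, so \eqref{chain} consists of equalities for $V'=V_m$. By the middle equality, the line $\det\A$ is constant in the weight $\chi$ summand, and $\A$ has the same degree in $\mathcal V_m$ as in $\mathcal T(V_m)$. So $\A$ comes from a $B_L$-stable $F$-subspace $V''\subseteq V_m$ with $V''_C\subseteq S_m(x_\eta)$. By the next equality, $\chi$ vanishes on $\alpha_j^\vee$ for all $j$ in
\[\Delta'=\{j\mid\la\omega_j,\nu_\eta-\nu\ra>0\}\subseteq\Delta_{0,L}.\]
Hence $V''$ is stable under the standard Levi subgroup $L'$ attached to $\Delta'$.

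Let $V'''\subseteq V$ be the $U$-submodule generated by $V''$. It is stable under $B$ and $L'$, so its determinant is a character $\xi=\sum_{j\notin\Delta'}a_j\omega_j$ with $a_j\ge0$. The definition of $\nu_\eta$ gives $\la\xi,\eta-\nu\ra\le0$. But on $V'''$ the weights of $\eta$ are at least $m+1$, and those of $\nu$ are at most $m$. This contradiction proves Claim 1.

\medskip
Let $\mathfrak s\subseteq\mathfrak u_C$ be the image of $H^0(X,\E_b^L(\mathfrak u))$. It is a Lie algebra over $F$, and the group $\exp(\mathfrak s)\subseteq U(C)$ lies in the image of $\tilde J_b$. The slopes of $\E_b^L(\mathfrak u)$ are positive. By Lemma \ref{elementary}(1), every non-zero $C$-linear form on $\mathfrak u_C$ maps $\mathfrak s$ onto $C$. In particular $\mathfrak s$ spans $\mathfrak u_C$.

\medskip
\noindent\emph{Claim 2: the orbit $\exp(\mathfrak s)\bar x$ meets $\Fc^{wa}$.}

Put $D=\bigoplus_mD_m(V)$, a finite dimensional $F$-vector space. Choose $x$ in the orbit such that the kernel $D^0$ of
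\[\phi:D\longrightarrow Q=\bigoplus_mV_C/\Fil_x^{m+1}\]
has minimal dimension. We show by induction on $k$ that $Z_1\cdots Z_ke$ vanishes in $Q$, for all $e\in D^0$ and $Z_1,\dots,Z_k\in\mathfrak u_C$ acting componentwise. The case $k=0$ is clear.

Assume the assertion for fewer than $k$ factors, and let $Z\in\mathfrak s$. For $s\in F$, let $\phi_s:D\to Q$ be induced by $\exp(sZ)$. Its kernel is the one attached to the point $\exp(-sZ)x$. By induction, $s^{-k}\phi_s(e)$ is a polynomial in $s$ with constant term $Z^ke/k!$. If this term were not in $\phi(D)$, then $\phi_s$ would have larger rank than $\phi$ for almost all $s$, against the choice of $x$. So $Z^ke\in\phi(D)$.

The $C$-multilinear map $(Z_1,\dots,Z_k)\mapsto Z_1\cdots Z_ke\in Q$ is symmetric, again by induction. By polarization it maps $\mathfrak s^k$ into $\phi(D)$. Fix $Z_2,\dots,Z_k\in\mathfrak s$. We get a $C$-linear map of $Z_1$, whose image on $\mathfrak s$ has finite dimension over $F$. It is therefore zero. As $\mathfrak s$ spans $\mathfrak u_C$, the induction is complete.

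It follows that the components of any $e\in D^0$ lie in $S_m(x)=S_m(\bar x)$. By Claim 1, $D^0=0$. So $x$ satisfies \eqref{wa}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{excess}]
We may assume that $b\in L_0(\breve F)$ for a proper standard Levi subgroup $L_0$ centralizing $\nu$; if $b$ is not basic, take $L_0=L$. Put $J=\Delta_0\setminus\Delta_{0,L_0}$ and
\[\Cc=\{\lambda\in X_*(T)_{\mathbb R}\mid\la\omega_j,\lambda-\nu\ra\le0\text{ for all }j\in J\}.\]
Its interior $\Cc^\circ$ contains $\mu^-$. On the other hand $\mu\notin\Cc$, since $\la\omega_j,\mu\ra>0\ge\la\omega_j,\nu\ra$. Let $\Pi(\eta)$ be the convex hull of $\Sigma(\eta)$. We assume $\Fc^a\subseteq\Fc^{wa}$ and derive a contradiction.

\medskip
\noindent\emph{Claim: if $j\in J$ and $\lambda\in\Pi(\eta)\cap\Cc$ satisfy $\la\omega_j,\lambda-\nu\ra=0$, then $\la\omega_j,\eta-\nu\ra=0$.}

Let $M'$ be the standard Levi subgroup attached to $\Delta_0\setminus\{j\}$. By Lemma \ref{easy}(2), it suffices to find an admissible point in $O=\pi^{-1}(M'(C)x_\eta)$. This set is an orbit of the exponential group generated by $\Kc_1$ and the $U_\alpha(\Bp)$ for the roots $\alpha$ of $M'$. Suppose it has no admissible point, and let $\Lc$ be given by Corollary \ref{common}.

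The $\sigma$-centralizer of $b$ in $L_0$ is an inner form of $L_0$. Its $F$-points are Zariski dense and preserve $O$, hence $\Lc$. So $\Lc\otimes\Bd$ is stable under $L_0$, and it equals $\Bd v_\chi$ for a character $\chi$ of $L_0$. As these $F$-points act on $\Lc$ through $F^\times$, the character $\chi$ is $\Gamma$-invariant. Thus $\Lc$ comes from the $L_0$-bundle defined by $b$. Applying \eqref{range} to the points $x_{w\eta}$, we get
\[\la\chi,w\lambda\ra\ge\delta(\chi,w\eta)>\la\chi,\nu\ra\qquad\text{for all }w\in W_{M'}.\]
Let $\bar\lambda$ be the average of $\lambda$ under $W_{L_0}\rtimes\Gamma$. Then also $\la\chi,w\bar\lambda\ra>\la\chi,\nu\ra$ for all $w\in W_{M'}$.

However, $\nu-\bar\lambda$ is a non-negative combination of the $W_{L_0}$-averages of the $\alpha_{j'}^\vee$ with $j'\in J\setminus\{j\}$, hence of positive coroots of $M'$. As $\nu$ is anti-dominant, it lies in the convex hull of $W_{M'}\bar\lambda$. This contradiction proves the Claim.

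\medskip
Apply the Claim at the point where a segment with endpoint $\eta$ meets the boundary of $\Cc$. We obtain:
\begin{enumerate}
\item[(i)] if $\eta\in\Cc^\circ$, then $\Pi(\eta)\subseteq\Cc^\circ$;
\item[(ii)] if $\Pi(\eta)$ meets $\Cc^\circ$, then $\eta\in\Cc$.
\end{enumerate}

Since $\mu$ is not minuscule, the highest root $\theta$ of some irreducible component of the root system satisfies $h=\la\theta,\mu\ra\ge2$. Since $G$ is $F$-simple, $\la\omega_j,\theta^\vee\ra\ge1$ for all $j$. The stabilizer $W_\theta$ of $\theta$ is generated by the reflections in the simple roots orthogonal to $\theta$.

We show that $W_\theta\mu^-\subseteq\Cc^\circ$. Let $\eta\in W_\theta\mu^-\cap\Cc^\circ$, so that $\la\theta,\eta\ra=-h$. Let $\alpha$ be a simple root orthogonal to $\theta$, and write $s_\alpha\eta=\eta+k\alpha^\vee$. If $k\le0$, then $s_\alpha\eta\in\Cc^\circ$. If $k>0$, two applications of \eqref{move} give
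\[\lambda=\eta+(k-1)\alpha^\vee+\theta^\vee\in\Sigma(\eta).\]
So $\lambda\in\Cc^\circ$ by (i), and $s_\alpha\eta=\lambda+\alpha^\vee-\theta^\vee\in\Cc^\circ$ as well.

Now $s_\theta w_0\in W_\theta$, so $s_\theta\mu\in\Cc^\circ$. By \eqref{move}, the cocharacter
\[\mu-\theta^\vee=s_\theta\mu+(h-1)\theta^\vee\]
lies in both $\Sigma(s_\theta\mu)$ and $\Sigma(\mu)$. By (i) it lies in $\Cc^\circ$. Then (ii) gives $\mu\in\Cc$, which is false.
\end{proof}

\section{The general linear group}\label{sec5}

In this section $G=\GL_n$, $\mu=(\mu_1,\dots,\mu_n)$ and $[b]\in B(G,\mu)$. We view $\E=\E_b$ as the vector bundle of an isocrystal $D$. Write $a^+=\max(a,0)$, and put
\[\bar\mu=\frac1n\sum_i\mu_i,\qquad N_m=\sum_i(m-\mu_i)^+,\qquad h_m=\#\{i\mid\mu_i=m\}.\]

\begin{proposition}\label{gln}
For $\eta\in W\mu$ and $0<r<n$, we have
\[\delta(\omega_r,\eta)+r\bar\mu=\max_{m\in\Z}\big(rm+\#\{i\le r\mid\eta_i>m\}-N_m\big).\]
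Consequently, $x\in\Fc$ is admissible if and only if
\begin{equation}\label{steps}
\deg\A+m\,\mathrm{rk}\,\A+\dim(\A|_\infty\cap\Fil_x^{m+1})\le N_m
\end{equation}
for all $m\in\Z$ and all subbundles $\A\subseteq\E$.
\end{proposition}
\begin{proof}
Let $\Lambda_0$ be the standard lattice. For a lattice $\Lambda$, let $d(\Lambda)$ be the length of $\Lambda\cap\Bd^r$ relative to $\Lambda_0\cap\Bd^r$. By Lemma \ref{delta}, the left side is the minimum of $d$ on the lifts $\Lambda$ of $x_\eta$. For such a lift, the lattice $\Lambda'=t^{-m}\Lambda_0+(t^{-m-1}\Lambda_0\cap\Lambda)$ is the preimage of $\Fil^{m+1}$ in $t^{-m-1}\Lambda_0$, and $(\Lambda'+\Lambda)/\Lambda$ has length $N_m$. Hence
\[d(\Lambda)\ge d(\Lambda')-N_m=rm+\#\{i\le r\mid\eta_i>m\}-N_m.\]

For the other inequality put $\mathbf 1_r=(1^{(r)},0^{(n-r)})$. If $i\le r<i'$ and $\lambda_i-\lambda_{i'}\ge2$, then \eqref{move} allows us to exchange the entries $i$ and $i'$ of $\lambda-\mathbf 1_r$. So there is $\lambda\in\Sigma(\eta)$ for which $\lambda_1+\dots+\lambda_r-r$ is the sum of the $r$ smallest entries of $z=\eta-\mathbf 1_r$. This sum is $\max_m(rm-\sum_i(m-z_i)^+)$, and
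\[\sum_i(m-z_i)^+=N_m+r-\#\{i\le r\mid\eta_i>m\}.\]
This proves the formula. The last assertion follows from Theorem \ref{semistability}, since \eqref{steps} is automatic for $\A=0$ and $\A=\E$.
\end{proof}

\begin{corollary}\label{glnbasic}
Let $b$ be basic, $m=\lfloor\bar\mu\rfloor$ and $k=\#\{i\mid\mu_i>m\}$. Then
\begin{enumerate}
\item $\Fc^{wa}\subseteq\Fc^a$ if and only if $k(m+1-\bar\mu)\le N_m+1$;
\item $\Fc^a\subseteq\Fc^{wa}$ if and only if $\mu_1-\mu_n\le1$ or $\sum_i\mu_i$ is prime to $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (2) is Theorem \ref{main}(2). As $\delta(\omega_r,\mu)\in\e_r+\Z$, the inclusion in (1) holds if and only if $\delta(\omega_r,\mu)\le1$ for all $r$. Put $k_l=\#\{i\mid\mu_i>l\}$. Then $\delta(\omega_r,\mu)$ is the maximum over $l\in\Z$ of
\[r(l-\bar\mu)+\min(r,k_l)-N_l.\]
For $l<m$ this is non-positive. For $l>m$ it is at most its value at $r=n$, which is $\sum_i\min(\mu_i,l+1)-n\bar\mu\le0$. For $l=m$ it is largest at $r=k$.
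\end{proof}

\begin{example}
For basic $b$ and non-minuscule $\mu$, all four possibilities occur:
\[\begin{array}{ll}
\mu=(3,0):&\Fc^a=\Fc^{wa},\\
\mu=(1,-1):&\Fc^a\supsetneq\Fc^{wa},\\
\mu=(2,1,0^{(5)}):&\Fc^a\subsetneq\Fc^{wa},\\
\mu=(2,1,1,0^{(5)}):&\text{neither set contains the other}.
\end{array}\]
By Lemma \ref{minute}, the second case is fully Hodge-Newton decomposable and the first is not.
\end{example}

\begin{corollary}\label{small}
Suppose that $h_m+h_{m+1}\le4$ for every integer $m$ such that $D$ has a slope in $(m,m+1)$. Then $\Fc^{wa}\subseteq\Fc^a$. In particular this holds if the $\mu_i$ are distinct, or if all slopes of $D$ are integers. The constant $4$ cannot be replaced by $5$.
\end{corollary}
\begin{proof}
The last assertion follows from Corollary \ref{glnbasic} for $\mu=(1,1,0,0,0)$, a case known from \cite{Har}.

Suppose that $x\in\Fc^{wa}$ violates \eqref{steps}. After a twist we may assume $m=0$. Let $\E\subseteq\E'\subseteq\E(\infty)$ be the modification along $\Fil_x^1$. For a subbundle $\A\subseteq\E$, let $f(\A)$ be the degree of its saturation in $\E'$, minus $N_0$. By assumption $f(\A)\ge1$ for some $\A$. If a subbundle $\A_0$ comes from a sub-isocrystal with jumps $(\mu_i)_{i\in I}$, weak admissibility reads
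\begin{equation}\label{slack}
f(\A_0)+\sum_{i\in I}(\mu_i-1)^++\sum_{i\notin I}(-\mu_i)^+\le0.
\end{equation}

Let $\E_1\subseteq\E_2\subseteq\E$ come from the parts of $D$ of slopes $\le0$ and $<1$. In $\E'$, the saturation of $\E_1$ has non-negative slopes, and the quotient by the saturation of $\E_2$ has non-positive slopes. So replacing $\A$ by the saturation of $(\A\cap\E_2)+\E_1$ does not decrease $f$. We may thus assume $\E_1\subseteq\A\subseteq\E_2$. Both inclusions are strict by \eqref{slack}. Hence $D$ has a slope in $(0,1)$, and $h_0+h_1\le4$.

Put $\mathcal S=\A/\E_1$ and $\mathcal Q=\E_2/\A$, of ranks $r$ and $s$. The slopes of $\E_2/\E_1$ lie in $(-1,0)$. So $\mathcal S$ has negative slopes and $\mathcal Q(1)$ has positive slopes. Let $k$ and $l$ be the numbers of positive and of non-positive jumps on $\E_2/\E_1$. Then
\[\begin{split}
1\le f(\A)&\le f(\E_1)+\deg\mathcal S+\min(r,k),\\
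1\le f(\A)&\le f(\E_2)-\deg\mathcal Q(1)+\min(s,l).
\end{split}\]
By \eqref{slack}, $f(\E_1)\le\min(0,h_0-l)$ and $f(\E_2)\le\min(0,h_1-k)$. It follows that $r,s\ge2$. Adding the two inequalities gives
\[2\le h_0+h_1+\deg\mathcal S-\deg\mathcal Q(1),\]
so $\deg\mathcal S=-1$ and $\deg\mathcal Q(1)=1$. Therefore $\mathcal S\simeq\Oc(-\frac1r)$ and $\mathcal Q\simeq\Oc(\frac1s-1)$, with $-\frac1r\ge-\frac12\ge\frac1s-1$.

Thus either $\mathcal S$ is the first Harder-Narasimhan step of $\E_2/\E_1$, or this bundle is semi-stable of the same slope as $\mathcal S$. In both cases $\A$ comes from a sub-isocrystal, since semi-stable bundles of a given slope are equivalent to isoclinic isocrystals. This contradicts \eqref{slack}.
\end{proof}

\end{document}
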